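\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Integrality on $X_0(N)^*$]{A short proof of integrality on $X_0(N)^*$ for non-squarefree $N$}
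\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_0(N)^*$ be the full Atkin--Lehner quotient of $X_0(N)$, with $N$ non-squarefree. Hashimoto, Keller and Le Fourn proved that if this curve has positive genus and $N\neq 99,125,147$, then the $j$-invariants of its non-cuspidal rational points become integral after multiplication by $(2^2\cdot 61^2)^N$, and are already integral if $p^2\mid N$ for a prime $p\notin\{2,3,5,7,13\}$. We give a short proof, which also lowers the multiplier to $2^N$. Abel's theorem replaces the analytic estimates, and the Shimura covering replaces the study of component groups. Apart from the previously settled levels $13^2$ and $5^4$, the small levels are treated by hand from published tables.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $N\geq1$, the non-cuspidal points of the modular curve $X_0(N)$ describe elliptic curves $E$ with a cyclic subgroup $C$ of order $N$. Dividing by the Atkin--Lehner group $\Wcal(N)$ gives the curve $X_0(N)^*$, whose rational points give rise to $\Q$-curves. A conjecture of Elkies \cite{Elk} predicts that, once $N$ is large, all these rational points are cusps or CM points.

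Since Mazur's work on $X_0(p)$ \cite{Maz78}, the first step towards such a statement has been to control the denominator of $j(E)$ using an abelian variety of rank zero. Momose \cite{Mom} did this for prime power levels. Hashimoto, Keller and Le Fourn \cite{HKL} did it for all non-squarefree levels. The purpose of this paper is to give a simpler proof of their main theorem, in the following slightly stronger form.

\begin{ithm}[cf.\ {\cite[Theorem 1]{HKL}}]\label{thm:main}
Suppose that $N\notin\{99,125,147\}$ is not squarefree and that the genus of $X_0(N)^*$ is positive. Let $P=(E,C)\in Y_0(N)(\Qb)$ lie above a rational point of $X_0(N)^*$, and let $K$ be its (polyquadratic) field of definition.
\begin{itemize}
\item[$(a)$] We have $2^N j(E)\in\Ocal_K$.
\item[$(b)$] If $p^2\mid N$ for a prime $p\notin\{2,3,5,7,13\}$, then $j(E)\in\Ocal_K$.
\end{itemize}
\end{ithm}

In \cite{HKL} the multiplier in $(a)$ is $(2^2\cdot61^2)^N$. The multiplier $2^N$ is attained by the exceptional point of level $75$ found there.

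The proof in \cite{HKL}, the only one we know of, has three long parts. Each is replaced here by a short argument.

\begin{enumerate}
\item \emph{Rank zero quotients.} In \cite{HKL} these come from the Petersson trace formula, explicit bounds on Kloosterman sums, and a database search. We observe instead that two distinct cusps on a curve of positive genus are not linearly equivalent. By Abel's theorem, some $L(f,1)$ is then nonzero.
\item \emph{The prime $2$ in part $(b)$.} In \cite{HKL} a certain torsion point is shown to vanish by studying $X_0(p^r)$ in characteristic $p$ and the component groups of $J_0(p)$ over ramified extensions. We show that this point lifts through the isogeny attached to the Shimura covering, which no nonzero rational torsion point does.
\item \emph{Exceptional levels.} In \cite{HKL} several infinite families are reduced to $37$ levels. These are handled by computer, using equations, the Chabauty--Coleman method, Heegner points and sums of roots of unity. Our general argument misses only $16$ of the levels in Theorem~\ref{thm:main}. Fourteen follow from small variations of it, applied to seven newforms in Cremona's tables. For $13^2$ and $5^4$ we quote the literature, as \cite{HKL} does for all prime powers.
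\end{enumerate}

The framework is still Mazur's method, and several ideas are borrowed. From \cite{HKL}, which extends \cite{Mom}, we take the sum of a modular parametrization over $\Wcal(N)$, the use of newforms whose level has at most half the valuations of $N$, the power series estimate at $2$, and the parity argument when $4\,\|\,N$. Lowering the level by a square appears in \cite{Mom,Elk,HKL}. The link between $[0]-[\infty]$ and central values is Mazur's winding element \cite{Maz77}; compare its use by Darmon and Merel \cite{DM}. Section~\ref{subsec:genus0} adapts Ogg's method for computing the order of a cuspidal class \cite{Ogg}. The Shimura covering is studied in \cite{Maz77}, and the Fricke involution is known to act by $-1$ on the Shimura subgroup \cite{LO}. Using a Hecke operator in place of a quotient in characteristic $2$ is Merel's idea \cite{Mer}. No result of \cite{HKL} is used in our proofs.

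Section~\ref{sec:overview} outlines the argument and fixes notation. Section~\ref{sec:background} collects facts on Tate curves and cusps, and Section~\ref{sec:rank0} produces the rank zero quotients. The general case and part $(b)$ are proved in Section~\ref{sec:integrality}, and the remaining levels in Section~\ref{sec:exceptional}.

\section{Overview of the strategy}\label{sec:overview}

\subsection{Overview}
Write $I(N)$ for the assertion that $2^Nj(P)$ is an algebraic integer for every $P\in Y_0(N)(\Qb)$ above a rational point of $X_0(N)^*$.

\begin{defi}[Half level]
Put
\[
N^\flat=\prod_{p\mid N}p^{\lceil v_p(N)/2\rceil}=DR,
\]
where $D$ is the product of the primes $p$ with $v_p(N)=1$. Thus $\gcd(D,R)=1$, and $R>1$ exactly when $N$ is not squarefree. Define
\[
Z_N=X_0(DR)/\langle w_p : p\mid D\rangle .
\]
\end{defi}

\begin{defi}[Admissible newform]
A normalized newform $f\in S_2(\Gamma_0(M))$ is \emph{admissible for $N$} if $M\mid N$, $L(f,1)\neq0$, and $f|w_p=f$ for every prime $p\mid M$ that does not divide $N/M$.
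\end{defi}

When $Z_N$ has positive genus, we find an admissible newform of level dividing $N^\flat$. If $j(P)$ is not integral above $\ell$, this newform gives a power series that vanishes at a Tate parameter of $P$. Its first term is too large to be cancelled, unless $\ell=2$ and the parameter has small valuation. This yields the following result.

\begin{thm}\label{thm:general}
If $N$ is not squarefree and $Z_N$ has positive genus, then $I(N)$ holds.
\end{thm}

The hypothesis fails only finitely often.

\begin{prop}\label{prop:list}
If $N$ is not squarefree and $Z_N$ has genus zero, then $N$ is in one of the lists
\begin{gather}
4,8,9,12,16,18,20,24,25,27,28,32,36,44,45,49,50,54,56,60,92;\label{eq:list0}\\
99,125,147;\label{eq:list1}\\
48,64,72,81,96,100,108,112,128,144,162,169,192,256,324,625.\label{eq:list2}
\end{gather}
\end{prop}

For $N$ in \eqref{eq:list0} the curve $X_0(N)^*$ has genus zero (\cite{GL}; see also \cite[Theorem 3.2]{BKS} and \cite[\S1]{BPR}). So Theorem~\ref{thm:main}$(a)$ is reduced to the levels \eqref{eq:list2}, which we call \emph{exceptional}. This use of the word differs from that in \cite{HKL}.

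\subsection{Notation}
\begin{itemize}
\item $Q\,\|\,N$ means $Q\mid N$ and $\gcd(Q,N/Q)=1$. The involution $w_Q$ sends $(E,C)$ to the cyclic $N$-isogeny $E/C[Q]\to E/C[N/Q]$. For a prime $p$, we abbreviate $w_{p^{v_p(N)}}$ to $w_p$.
\item For $M\mid N$, the map $\pi\colon X_0(N)\to X_0(M)$ is $(E,C)\mapsto(E,C[M])$. It commutes with $w_p$ when $p\mid M$ and $p\nmid N/M$.
\item To a weight $2$ cusp form $f(q)=\sum a_n(f)q^n$ we attach $\omega_f=f(q)\,dq/q$. If $f$ is a newform of level $M$, then $J_f$ is the corresponding quotient of $J_0(M)$.
\item $\ell$ is a prime, an embedding $\Qb\subset\Qb_\ell$ is fixed, and $v$ is the valuation with $v(\ell)=1$.
\end{itemize}
We use without further comment that $J_f(\Q)$ is finite when $L(f,1)\neq0$ \cite{KL}, and that a difference of two cusps is torsion in the Jacobian (Manin--Drinfeld).

\section{Background material on Tate curves and cusps}\label{sec:background}

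\subsection{Isogenies of Tate curves}\label{subsec:tate}
We recall the following from \cite{Tate}. Over a complete nonarchimedean field, an elliptic curve with $v(j)<0$ is geometrically a Tate curve $E_s=\mathbb{G}_m/s^\Z$. The parameter $s$ is a power series in $1/j$ with integer coefficients, and $v(s)=-v(j)$. Any curve isogenous to $E_s$ is again a Tate curve.

Up to sign, the isogenies $E_s\to E_{s'}$ are the maps $z\mapsto z^A$ attached to the relations $s^A=s'^B$ with $A,B\geq1$. We call $(A,B)$ the \emph{type}. The degree is $AB$, and the roots of unity in the kernel form $\mu_A$. Since $A/B=v(s')/v(s)$, the degree and the valuations determine the type. The isogeny is cyclic exactly when the relation is minimal. In particular a cyclic isogeny $E_s\to E_{s'}$ is unique up to sign, and
\begin{equation}\label{eq:cyclic}
\text{for a cyclic isogeny with $B\mid A$, the ratio $s'/s^{A/B}$ is a root of unity of order exactly $B$.}
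\end{equation}

\begin{lem}[Going down]\label{lem:down}
Let $N=m^2N'$. The map $(E,C)\mapsto(E/C[m],C[mN']/C[m])$ induces a morphism $X_0(N)^*\to X_0(N')^*$ over $\Q$, and $I(N')$ implies $I(N)$.
\end{lem}

\begin{proof}
View the $p$-part of $C$ as a chain of $p$-isogenies. The involution $w_p$ reverses this chain, and our map deletes $v_p(m)$ steps from each end. So Atkin--Lehner orbits go into Atkin--Lehner orbits. If $v(j(E))<0$, then $m\,v(j(E/C[m]))\leq v(j(E))$ by the above. The last claim follows because $mN'\leq N$.
\end{proof}

\subsection{Cusps}
Near a cusp, $X_0(M)$ parametrizes Tate curves $E_q$ with a subgroup $C$. The \emph{denominator} of the cusp is $d=|C\cap\mu_M|$. For the cusp $\gamma\infty$ with $\gamma\in\SL_2(\Z)$, this is the gcd of $M$ and the lower left entry of $\gamma$. The \emph{width} is $M/\gcd(M,d^2)$, and a root of $q$ of this degree is a local parameter, which we call \emph{standard}.

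The map $\pi$ sends a cusp of denominator $d$ to one of denominator $\gcd(d,M)$, and its ramification index there is the ratio of the widths. Both $\pi$ and the $w_Q$ pull back a standard parameter to a root of unity times a power of a standard parameter, because the parameters of isogenous Tate curves are multiplicatively dependent.

A differential is \emph{integral} at a cusp if its expansion $\sum_{n\geq1} b_ns^n\,ds/s$ in a standard parameter has all $v(b_n)\geq0$. Pullback by $\pi$ and by the $w_Q$ preserves this property.

\subsection{Newforms at the cusps}
We need the $q$-expansion principle in the following form \cite[VII, Corollaire 3.12]{DR}: if the Fourier coefficients of $f\in S_2(\Gamma_0(M))$ are algebraic integers and $\gamma\in\Gamma_0(\ell^{v(M)})$, then the coefficients of $f|\gamma$ are algebraic and have nonnegative valuation.

For a newform $f$ of level $M$, let $h=h(f)$ be the largest integer such that $h^2\mid M$ and $a_n(f)=0$ whenever $n\not\equiv1\bmod h$. The integers with these two properties are closed under lcm. If $4\mid M$, then $a_n(f)=0$ for even $n$ \cite[Theorem 3]{AL}, so $h$ is even.

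\begin{lem}\label{lem:cusps}
Let $f$ be a normalized newform of level $M$.
\begin{itemize}
\item[$(i)$] For $\gamma\in\Gamma_0(M/h)$ we have $f|\gamma=\nu f$ for some $\nu\in\mu_h$.
\item[$(ii)$] The form $\omega_f$ is integral at each cusp whose denominator $d$ satisfies $v(d)\geq v(M/h)$ or $v(d)\leq v(h)$.
\end{itemize}
\end{lem}

\begin{proof}
The translation $\tau\mapsto\tau-1/h$ multiplies $f$ by an element of $\mu_h$. Since $f|w_M=\pm f$, so does its conjugate $\gamma_0=\smat{1}{0}{M/h}{1}$. The powers of $\gamma_0$ represent the $h$ cosets of $\Gamma_0(M)$ in $\Gamma_0(M/h)$. This gives $(i)$.

Suppose the cusp $\gamma\infty$ has $v(d)\geq v(M/h)$. Then $\gamma_0^r\gamma\in\Gamma_0(\ell^{v(M)})$ for some $r$. Indeed, $r=0$ works if $\ell\nmid h$. Otherwise $\ell\mid d$, so the upper left entry of $\gamma$ is prime to $\ell$ and we can solve for $r$. Now $(i)$ and the $q$-expansion principle give integrality. The case $v(d)\leq v(h)$ follows by applying $w_M$, which replaces $d$ by $M/d$.
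\end{proof}

\section{Existence of rank zero quotients}\label{sec:rank0}

\subsection{An application of Abel's theorem}

\begin{prop}\label{prop:abel}
If $N$ is not squarefree and $Z_N$ has positive genus, then some newform of level dividing $N^\flat$ is admissible for $N$.
\end{prop}

\begin{proof}
For $d\mid D$ the cusp $w_d\infty$ has denominator $DR/d>1$, so $0$ and $\infty$ remain distinct on $Z_N$. As the genus is positive, $[0]-[\infty]$ is not principal. By Abel's theorem, some holomorphic differential on $Z_N$ has nonzero integral along the image of the imaginary axis. In other words, some $F\in S_2(\Gamma_0(DR))$ is fixed by all $w_p$ with $p\mid D$ and satisfies $\int_0^{i\infty}F\,d\tau\neq0$.

By \cite{AL}, $S_2(\Gamma_0(DR))$ is the direct sum of the spaces $\langle f(d\tau):d\mid DR/M\rangle$, where $f$ runs over the newforms of all levels $M\mid DR$. These spaces are stable under the Atkin--Lehner involutions, so we may take $F$ in one of them. Then $L(f,1)\neq0$.

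Let $p\mid M$ and $p\nmid N/M$. Then $v_p(N)\leq\lceil v_p(N)/2\rceil$, so $p\mid D$. Hence $w_p$ acts on the whole space attached to $f$ by its eigenvalue on $f$. That eigenvalue is $1$, because $F$ is fixed.
\end{proof}

\subsection{The curves $Z_N$ of genus zero}\label{subsec:genus0}
Let $\mu$ be the M\"obius function, and put
\[
\psi(D)=\prod_{p\mid D}(p+1),\qquad \varphi_2(R)=R^2\prod_{p\mid R}(1-p^{-2}),\qquad \kappa(R)=\frac{24\,(R-\mu(R))}{\varphi_2(R)}.
\]

\begin{lem}\label{lem:eta}
If $R>1$ and $Z_N$ has genus zero, then $\kappa(R)/\psi(D)$ is an integer.
\end{lem}

\begin{proof}
At a cusp of $X_0(R)$ of denominator $d$, the order of $\Delta(e\tau)$ is $\gcd(e,d)^2/e$ times the width. By M\"obius inversion, $\sum_{e\mid R}\mu(R/e)\gcd(e,d)^2$ equals $\varphi_2(R)$ if $d=R$ and $0$ otherwise. So the divisor of $\prod_{e\mid R}\Delta(e\tau)^{e\mu(R/e)}$ is $\varphi_2(R)[\infty]$. Dividing by the transform under $w_R$, we see that
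\[
u(\tau)=\prod_{e\mid R}\left(\frac{\Delta(e\tau)}{\Delta(R\tau/e)}\right)^{e\mu(R/e)}
\]
is a function on $X_0(R)$ with divisor $\varphi_2(R)([\infty]-[0])$.

The map $X_0(DR)\to X_0(R)$ has degree $\psi(D)$, and its fibres over $\infty$ and $0$ each map to a single point of $Z_N$. So the norm $U=\prod_{d\mid D}u(d\tau)$ has divisor $k([\infty]-[0])$ on $Z_N$, where $k=\psi(D)\varphi_2(R)$. The exponent of $\Delta(\tau)$ in $U$ is $\mu(R)-R$, whence
\[
U=q^k\bigl(1+24(R-\mu(R))q+\cdots\bigr)\in\Z[[q]].
\]
If the genus is zero, then $U=y^k$ for a function $y$ on $Z_N$, which we can normalize so that
\[
y=q+\frac{\kappa(R)}{\psi(D)}q^2+\cdots\in\Q[[q]].
\]
For large $r$, the product $y\Delta^r$ is a cusp form for $\Gamma_0(DR)$. So the coefficients of $y$ have bounded denominators \cite[Theorem 3.52]{Shi}. As $y^k\in\Z[[q]]$, Gauss's lemma gives $y\in\Z[[q]]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
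An exponent $1$ in $R$ comes from an exponent $2$ in $N$, and an exponent $k\geq2$ comes from $2k-1$ or $2k$.

If $D=1$, then $X_0(R)$ has genus zero, so $R\in\{2,\dots,10,12,13,16,18,25\}$. In this order, we get
\[
N=4;\ 9;\ 8,16;\ 25;\ 36;\ 49;\ 32,64;\ 27,81;\ 100;\ 72,144;\ 169;\ 128,256;\ 108,324;\ 125,625.
\]

If $D>1$, then $\kappa(R)\geq\psi(D)\geq3$. Since $\varphi_2(R)>R^2/\zeta(2)>3R^2/5$, this forces $R\leq14$. For $R=2,\dots,14$ the values of $\kappa(R)$ are
\[
24,\ 12,\ 8,\ 6,\ 5,\ 4,\ 4,\ 3,\ 3,\ \tfrac{12}{5},\ 3,\ 2,\ \tfrac{13}{6}.
\]
The squarefree $D>1$ prime to $R$ with $\psi(D)\mid\kappa(R)$ are therefore as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
R&2&3&4&5&7&8&9\\ \hline
D&3,5,7,11,15,23&2,5,11&3,7&2&3&3&2\\ \hline
N&12,20,28,44,60,92&18,45,99&24,48,56,112&50&147&96,192&54,162
\end{array}
\]
Together these are the forty levels in the statement.
\end{proof}

\begin{rem}
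Take $N=p^2q$ with $p\in\{2,3,5,7,13\}$ and $q\neq p$ prime, and suppose $(p-1)(q+1)\nmid24$. Then we obtain an admissible newform of level dividing $pq$. Since $X_0(p)$ has genus zero and $L(f,1)\neq0$ forces the Fricke sign $-1$, it has level $pq$ and signs $w_p=-1$, $w_q=1$. This also recovers \cite[Theorem 2]{HKL}.
\end{rem}

\section{Proof of integrality for nonexceptional levels}\label{sec:integrality}

\subsection{A rational point near a cusp}\label{subsec:setup}
Let $N$ be any level. Let $P=(E,C)$ lie above a rational point of $X_0(N)^*$, and assume $v(j(E))<0$. For $Q\,\|\,N$, let $t_Q$ be the Tate parameter of $E/C[Q]$, the curve underlying $w_QP$. After replacing $P$ by an Atkin--Lehner conjugate, we may assume that $t=t_1$ has the least valuation among the $t_Q$.

Let $(A,B)$ be the type of $E\to E/C$. Then $E\to E/C[Q]$ has type $(A_Q,B_Q)$, where $A_Q=\gcd(A,Q)$ and $B_Q=\gcd(B,Q)$. Minimality gives $A_Q\geq B_Q$ for every prime power $Q\,\|\,N$. Hence
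\[
N=AB,\qquad B\mid A,\qquad N^\flat\mid A.
\]
By \eqref{eq:cyclic},
\[
t_Q=\xi_Q\,t^{A_Q/B_Q},\qquad\text{where $\xi_Q$ is a root of unity of order $B_Q$.}
\]
In particular $v(t_Q)\leq(A/B)v(t)$ for all $Q$. So $I(N)$ follows if, for every such $P$ and $v$, we show that
\begin{equation}\label{eq:goal}
\ell=2\quad\text{and}\quad v(t)\leq B.\tag{$*$}
\end{equation}

Call $Q$ \emph{balanced} if $A_Q=B_Q$. A prime $p\mid N$ is balanced if $Q=p^{v_p(N)}$ is, and we write $\xi_{(p)}$ for the corresponding $\xi_Q$. We are in the \emph{special case} if $4\,\|\,N$ and $B$ is even. Equivalently, $2$ is balanced and $\xi_{(2)}=-1$.

\begin{lem}\label{lem:galois}
\leavevmode
\begin{itemize}
\item[$(i)$] If $Q$ is balanced and $Q'\,\|\,N$ is prime to $Q$, then $t_{QQ'}=\xi_{Q'}t_Q^{A_{Q'}/B_{Q'}}$. In particular $\xi_Q=\prod_{p\mid Q}\xi_{(p)}$ for balanced $Q$.
\item[$(ii)$] For each $p\mid N$ we have $\xi_{(p)}+\xi_{(p)}^{-1}\in\Q_\ell$. If $p$ is unbalanced, then $\xi_{(p)}\in\Q_\ell$.
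\item[$(iii)$] Let $\ell$ be odd. Then $v(t^2)\in\Z$, and $v(t)\in\Z$ outside the special case.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Consider the ratio of the two sides. By \eqref{eq:cyclic} for $E/C[Q]\to E/C[QQ']$, it lies in $\mu_{B_{Q'}}$. By \eqref{eq:cyclic} for $E/C[Q']\to E/C[QQ']$, and because $t_Q=\xi_Qt$, it also lies in $\mu_{B_Q}$. So it equals $1$.

$(ii)$ Let $\sigma\in\Gal(\Qb_\ell/\Q_\ell)$ and write $\sigma P=w_QP$. Then $\sigma t=t_Q$, so $Q$ is balanced. Let $Q'=p^{v_p(N)}$. If $p\nmid Q$, then $\sigma t_{Q'}=t_{QQ'}$, and $(i)$ shows that $\sigma$ fixes $\xi_{(p)}$. If $p\mid Q$, then $\sigma\xi_{(p)}=t_{Q/Q'}/t_Q=\xi_{(p)}^{-1}$.

$(iii)$ Take $\sigma$ in the inertia group. If $Q$ is even, then $\sigma$ both fixes and inverts $\xi_{(2)}\neq1$, so we are in the special case. Put $s=t^2$ in the special case and $s=t$ otherwise. Then $\sigma s/s$ is a root of unity of odd order dividing $B$. So an odd power of $s$ is fixed by inertia, and $v(s)$ has odd denominator. But $s$ lies in a polyquadratic extension of $\Q_\ell$, so $v(s)\in\Z$.
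\end{proof}

\subsection{The disc through the point}
Put $L=\Q_\ell(\xi_N)$ and let $T$ be a variable. The cyclic $N$-isogeny $E_T\to E_{\xi_NT^{A/B}}$ defines a point $x(T)$ of $X_0(N)$. Its two $j$-invariants lie in the fraction field of the principal ideal domain $\Ocal_L[[T]][1/\ell]$. By properness, $x(T)$ is a point with values in that ring.

We have $x(t)=P$. The point $c=x(0)$ is a cusp of denominator $A$ and width $1$, with standard parameter $T$. By \eqref{eq:cyclic} and specialization at $t$, the curve underlying $w_Qx(T)$ has parameter $\xi_QT^{A_Q/B_Q}$. Comparing valuations shows that $w_Qc$ has denominator $A_{N/Q}B_Q$.

\begin{lem}\label{lem:ram}
Let $M\mid N$. If an unbalanced prime $p$ divides both $Q$ and $N/M$, then $p$ divides the ramification index of $\pi\circ w_Q\colon X_0(N)\to X_0(M)$ at $c$.
\end{lem}

\begin{proof}
The width of $w_Qc$ has $p$-adic valuation $v_p(N)-2v_p(B)>0$. The width of its image has the smaller valuation $\max(0,v_p(M)-2v_p(B))$.
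\end{proof}

\begin{lem}\label{lem:formal}
Let $\Phi\colon X_0(N)\to V$ be a morphism over $L$ to an abelian variety.
\begin{itemize}
\item[$(i)$] The point $\Phi(x(T))-\Phi(c)$ lies in the formal group of the N\'eron model of $V$, with coordinates $z_i(T)\in T\Ocal_L[[T]]$.
\item[$(ii)$] Let $\eta$ be an invariant differential on $V_{\Qb_\ell}$, and write $x^*\Phi^*\eta=\sum_{n\geq1}c_nT^n\,dT/T$. If $\Phi(P)-\Phi(c)$ is torsion, then $\sum_{n\geq1}c_nt^n/n=0$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $\Ocal_L[[T]]$ is a filtered colimit of smooth $\Ocal_L$-algebras \cite{Pop}, so the N\'eron mapping property applies to it. The resulting $\Ocal_L[[T]]$-point vanishes at $T=0$, which gives $(i)$.

The formal logarithm attached to $\eta$ converges on the open unit polydisc. It is a homomorphism, so it kills torsion. Its composite with $(z_i(T))_i$ is $\sum c_nT^n/n$, which gives $(ii)$.
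\end{proof}

We will combine this with an elementary estimate. Suppose $\sum_{n\geq1}c_ns^n/n=0$, where $s\neq0$, $v(s)>0$, $c_1\neq0$ and all $v(c_n)\geq0$. Some term with $n\geq2$ has valuation at most that of the first, so $(n-1)v(s)\leq v(c_1)+v(n)$. Since $v(n)\leq(n-1)/(\ell-1)$, we get
\begin{equation}\label{eq:newton}
v(s)\leq v(c_1)+\frac1{\ell-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $f$ be admissible for $N$, of level $M$, and put $h=h(f)$. Let $\Qcal$ be the set of $Q\,\|\,N$ all of whose prime factors divide $N/M$. Write
\[
x^*w_Q^*\pi^*\omega_f=g_Q(T)\,\frac{dT}{T},\qquad \sum_{Q\in\Qcal}g_Q(T)=\sum_{n\geq1}c_nT^n.
\]
Theorem~\ref{thm:general} only needs the case $M\mid A$. The weaker hypothesis below is for Section~\ref{sec:exceptional}.

\begin{lem}\label{lem:series}
Assume that $M/h$ divides $A$, and let $Q\in\Qcal$.
\begin{itemize}
\item[$(i)$] We have $\sum_{n\geq1}c_nt^n/n=0$.
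\item[$(ii)$] The coefficients of $g_Q$ have nonnegative valuation.
\item[$(iii)$] If $Q$ has an unbalanced prime factor $p$, then $g_Q=O(T^p)$. If $Q$ is balanced, then $g_Q=\nu_Qf(\xi_QT)$ with $\nu_Q\in\mu_h$, and $\nu_Q=1$ when $M\mid A$.
\item[$(iv)$] If we are not in the special case and $c_1$ divides $2$ as an algebraic integer, then \eqref{eq:goal} holds.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Let $\iota_f\colon X_0(M)\to J_f$ be the natural map sending $\infty$ to $0$, and put $\Phi=\sum_{w\in\Wcal(N)}\iota_f\circ\pi\circ w$. This map is defined over $\Q$ and is $\Wcal(N)$-invariant. So $\Phi(P)$ lies in the finite group $J_f(\Q)$. The point $\Phi(c)$ is torsion too. Choose $\eta$ with $\iota_f^*\eta=\omega_f$. By admissibility, $\pi^*\omega_f$ is fixed by each $w_p$ with $p\nmid N/M$. Hence $\Phi^*\eta$ is a power of $2$ times $\sum_{Q\in\Qcal}w_Q^*\pi^*\omega_f$, and Lemma~\ref{lem:formal}$(ii)$ applies.

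$(ii)$ The cusp $\pi(w_Qc)$ has denominator $d=\gcd(A_{N/Q}B_Q,M)$. We check the hypothesis of Lemma~\ref{lem:cusps}$(ii)$. If $\ell\nmid Q$ or $\ell$ is balanced, then $v(d)=\min(v(A),v(M))\geq v(M/h)$. Otherwise $v(d)\leq v(B)$, and $\xi_{(\ell)}\in\Q_\ell$ by Lemma~\ref{lem:galois}$(ii)$. So either $v(d)=0$, or $\ell=2$ and $v(d)=1$. In the latter case, either $v(d)=v(M)$, or $4\mid M$ and $v(d)\leq v(h)$.

$(iii)$ The first claim is Lemma~\ref{lem:ram}. If $Q$ is balanced, then $\pi(w_Qx(T))$ is the curve $E_q$ with $q=\xi_QT$, together with a subgroup containing $\mu_{\gcd(A,M)}$. Writing $q=e^{2\pi i\tau}$, this is the point $\gamma\tau$ for some $\gamma\in\Gamma_0(\gcd(A,M))$. Now use Lemma~\ref{lem:cusps}$(i)$.

$(iv)$ Apply \eqref{eq:newton}. For odd $\ell$ it gives $0<v(t)\leq1/2$, contrary to Lemma~\ref{lem:galois}$(iii)$. For $\ell=2$ it gives $v(t)\leq2$, which suffices if $B\geq2$. If $B=1$, only $Q=1$ is balanced, so $c_1=\nu_1$ is a unit and $v(t)\leq1$.
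\end{proof}

Recall that, for a root of unity $\rho\neq1$,
\begin{equation}\label{eq:cyclo}
\text{$1+\rho$ is a unit if $\rho$ has odd order, and divides $2$ if $4$ divides the order of $\rho$.}
\end{equation}

\begin{prop}\label{prop:local}
Let $f$ be admissible for $N$, of level $M\mid A$. If $4\,\|\,N$, assume that $M$ is even. Then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:series}$(iii)$ and \ref{lem:galois}$(i)$,
\begin{equation}\label{eq:product}
c_1=\prod_{\substack{p\mid N/M\\ p\text{ balanced}}}\bigl(1+\xi_{(p)}\bigr).
\end{equation}
Outside the special case this divides $2$ by \eqref{eq:cyclo}, and Lemma~\ref{lem:series}$(iv)$ applies.

In the special case $2\,\|\,M$, so $4\in\Qcal$ and $a_2(f)=\pm1$ \cite[Theorem 3]{AL}. Also $A/B$ is odd, and $\xi_N=-\xi_{N/4}$ by Lemma~\ref{lem:galois}$(i)$. So $w_4x(T)$ and $x(-T)$ are cyclic isogenies between the same two Tate curves, and they coincide. Let $g=\sum b_nT^n$ be the sum of the $g_Q$ over the odd $Q\in\Qcal$. Then $\sum c_nT^n=g(T)+g(-T)$, and Lemma~\ref{lem:series} gives
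\[
\sum_{k\geq1}b_{2k}\frac{(t^2)^k}{k}=0,\qquad v(b_{2k})\geq0,\qquad b_2=a_2(f)\prod_{\substack{p\mid N/M,\ p\neq2\\ p\text{ balanced}}}\bigl(1+\xi_{(p)}^2\bigr).
\]
As $b_2$ is a unit, \eqref{eq:newton} gives $v(t^2)\leq1/(\ell-1)$. By Lemma~\ref{lem:galois}$(iii)$ this forces $\ell=2$, and then $v(t)\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prop:abel} gives an admissible $f$ of level $M\mid N^\flat$. If $4\,\|\,N$ and $M$ is odd, then $f$ is admissible for $N/4$ and $M\mid(N/4)^\flat$. In that case Lemma~\ref{lem:down} lets us replace $N$ by the odd level $N/4$. Since $N^\flat\mid A$, Proposition~\ref{prop:local} now applies to every $P$ and $v$.
\end{proof}

\begin{rem}
In \cite{HKL} the prime $61$ enters as the norm of a machine-computed value of $c_1$ for $N=450$, $M=15$. Formula \eqref{eq:product} disagrees with that value: at this level $c_1$ is a unit at every cusp of width $1$. The theorem stated there is not affected.
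\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}$(b)$: integrality at primes above $2$}
Let $p\notin\{2,3,5,7,13\}$ be prime, so that $J=J_0(p)$ is nonzero. Put $n=(p-1)/\gcd(p-1,12)$. Like \cite{HKL}, we use Mazur's theorem that $J(\Q)_{\mathrm{tors}}$ is cyclic of order $n$, generated by $[0]-[\infty]$ \cite[Theorem 1]{Maz77}.

Let $J'$ be the quotient of $J_1(p)$ by the identity component of the kernel of the pushforward $J_1(p)\to J$. We obtain an isogeny $\alpha\colon J'\to J$ over $\Q$. Pushforward commutes with the Hecke correspondences, so $\alpha(J'(\Q))$ is stable under the Hecke algebra $\T\subset\operatorname{End}J$.

The lattice $\alpha_*H_1(J',\Z)$ is the image of $\Gamma_1(p)$ in $H_1(J,\Z)=H_1(X_0(p),\Z)$. The latter group is the abelianization of $\Gamma_0(p)$ modulo $-1$ and the elliptic and parabolic elements. The lower right entries of those elements generate the $12$-torsion of $\F_p^\times$. So the lower right entry gives an isomorphism
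\begin{equation}\label{eq:shimura}
H_1(J,\Z)/\alpha_*H_1(J',\Z)\cong\F_p^\times/\F_p^\times[12].
\end{equation}
In particular $\ker\alpha$ is cyclic of order $n$.

\begin{lem}\label{lem:torsionfree}
The group $\alpha(J'(\Q))$ is torsion-free.
\end{lem}

\begin{proof}
The cusps of $X_1(p)$ above one cusp $e_0$ of $X_0(p)$ are rational. Those above the other cusp $e_1$ form a single Galois orbit (see \cite{Ogg}). Embed $X_0(p)$ in $J$ with base point $e_0$. This induces an isomorphism on $H_1$, so the \'etale cover $\alpha^{-1}(X_0(p))$ is geometrically connected. It is therefore the image of the map $X_1(p)\to J'$ based at a cusp above $e_0$. It follows that $\ker\alpha$ consists of rational points, and that $\alpha^{-1}([e_1]-[e_0])$ is a single Galois orbit.

Consider the connecting homomorphism $J(\Q)\to\Hom(\Gal(\Qb/\Q),\ker\alpha)$, whose kernel is $\alpha(J'(\Q))$. It sends $[e_1]-[e_0]$ to a surjective character, hence to an element of order $n$. By Mazur's theorem it is injective on $J(\Q)_{\mathrm{tors}}$.
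\end{proof}

For $p\mid N$ and $\pi\colon X_0(N)\to X_0(p)$, define
\[
\Phi\colon X_0(N)\to J,\qquad \Phi(y)=\sum_{w\in\Wcal(N)}\bigl([\pi(wy)]-[\pi(w\infty)]\bigr).
\]

\begin{lem}\label{lem:lift}
If $P$ lies above a rational point of $X_0(N)^*$, then $\Phi(P)\in\alpha(J'(\Q))$.
\end{lem}

\begin{proof}
Put $\beta(y)=[\pi(y)]+[\pi(w_Ny)]-[\infty]-[0]$. On homology, $\beta$ sends the class of $\gamma\in\Gamma_0(N)$ to the sum of the classes of $\gamma$ and $w_N\gamma w_N^{-1}$. Their lower right entries are the two diagonal entries of $\gamma$, whose product is $1$ modulo $p$. By \eqref{eq:shimura}, $\beta$ lifts to a unique $\beta'\colon X_0(N)\to J'$ with $\beta'(\infty)=0$. By uniqueness, $\beta'$ is defined over $\Q$.

The map $\beta'\circ w_N-\beta'$ takes values in $\ker\alpha$, so it is constant. It vanishes at the fixed point $i/\sqrt N$ of $w_N$, so it is zero. Hence
\[
\Phi'(y)=\sum_{w\in\Wcal(N)/\langle w_N\rangle}\bigl(\beta'(wy)-\beta'(w\infty)\bigr)
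\]
is a well-defined $\Wcal(N)$-invariant morphism over $\Q$. So $\Phi'(P)\in J'(\Q)$, and $\alpha\circ\Phi'=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
No level in Proposition~\ref{prop:list} is divisible by $p^2$. So Theorem~\ref{thm:general} gives integrality away from $2$. Suppose that $\ell=2$ and $v(j(E))<0$. By Lemma~\ref{lem:down} we may assume that $N$ is $p^2$ or $p^3$ times a squarefree integer prime to $p$. Then $B\in\{1,p\}$, with the notation of \S\ref{subsec:setup}. If $B=p$, Lemma~\ref{lem:galois}$(ii)$ gives $2\equiv\pm1\bmod p$, which is false. So $B=1$, $L=\Q_2$ and $c=\infty$.

Proposition~\ref{prop:abel} for the level $p^2$ gives a newform $f$ of level $p$ with $L(f,1)\neq0$. Let $e_f\in\T\otimes\Q$ be its idempotent, and let $\theta$ generate $\T\cap\Q e_f$. Then $\theta\notin2\T$, and $\theta J$ is isogenous to $J_f$. So $\theta\Phi(P)$ is torsion. It lies in $\alpha(J'(\Q))$ by Lemma~\ref{lem:lift}, and Lemma~\ref{lem:torsionfree} gives
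\[
\theta\Phi(P)=0=\theta\Phi(c).
\]

The pairing $(\theta',F)\mapsto a_1(\theta'F)$ between $\T$ and $S_2(\Gamma_0(p),\Z)$ is perfect. So $a_1(\theta F)$ is odd for some $F$ with integer coefficients. As $X_0(p)$ has good reduction at $2$, the form $\omega_F$ comes from an invariant differential $\eta$ on the abelian scheme $J_{\Z_2}$. Every prime factor of $N$ is unbalanced and divides $N/p$. By Lemma~\ref{lem:ram}, $\pi\circ w$ is therefore ramified at $c$ for all $w\neq1$, and
\[
x^*(\theta\Phi)^*\eta=\bigl(a_1(\theta F)+O(T)\bigr)\,dT.
\]
So one of the coordinates $z_i(T)\in T\Z_2[[T]]$ that Lemma~\ref{lem:formal}$(i)$ attaches to $\theta\Phi$ has odd linear coefficient. Then $z_i(t)\neq0$, which contradicts $\theta\Phi(P)=\theta\Phi(c)$.
\end{proof}

\section{The exceptional levels}\label{sec:exceptional}

It remains to prove $I(N)$ for $N$ in \eqref{eq:list2}. We keep the notation of \S\ref{subsec:setup}. The labels and Atkin--Lehner signs of newforms, and the nonvanishing of their central values, are taken from the tables of \cite{Cre}.

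\subsection{Levels settled by a translation}

\begin{prop}
The assertion $I(N)$ holds for $N=324$ and for the levels in the following table.
\begin{center}
\upshape
\begin{tabular}{llccc}
\toprule
$N$ & $f$ & $h$ & sign needed & $p$\\
\midrule
$48,\,96,\,192$ & 24A & $2$ & $w_3=1$ & $2$\\
$81,\,162$ & 27A $=\eta(3\tau)^2\eta(9\tau)^2$ & $3$ & none & $3$\\
$64,\,128,\,256$ & 32A $=\eta(4\tau)^2\eta(8\tau)^2$ & $4$ & none & $2$\\
$72,\,144$ & 36A $=\eta(6\tau)^4$ & $6$ & $w_9=1$ & $2$\\
$112$ & 56A & $2$ & $w_7=1$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Each $f$ has $L(f,1)\neq0$ and the indicated sign, so it is admissible. The values $h>2$ are visible from the products of Dedekind's $\eta$ function. In each row $M/h$ divides $N^\flat$, hence $A$. The special case does not occur, as $v_2(N)\neq2$. By Lemma~\ref{lem:series}$(iv)$, it suffices to show that $c_1$ divides $2$.

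The listed $p$ is the only prime factor of $N/M$ that can be balanced. If it is unbalanced, then $c_1=\nu_1$ is a unit. If it is balanced, then $c_1=\nu_1(1+\nu\xi_{(p)})$ with $\nu\in\mu_h$. In each row, the order $p^{v_p(N)/2}$ of $\xi_{(p)}$ exceeds the $p$-part of $h$. So $\nu\xi_{(p)}$ has order $9$ in the second row, and order divisible by $4$ in the others. Now \eqref{eq:cyclo} applies.

Finally, $I(81)$ implies $I(324)$ by Lemma~\ref{lem:down}.
\end{proof}

\subsection{Two curves of genus one}

\begin{prop}
The assertions $I(100)$ and $I(108)$ hold.
\end{prop}

\begin{proof}
Suppose first that $\ell\nmid N$. The curve $V=X_0(N)^*$, with origin $\infty$, is an elliptic curve of rank zero (\cite{GL}, \cite[\S1 and Theorem 3.2]{BKS}). Let $\Phi\colon X_0(N)\to V$ be the quotient map. Then $\Phi(P)-\Phi(c)\in V(L)$ is torsion, and it lies in the formal group by Lemma~\ref{lem:formal}$(i)$. That group is torsion-free, because $\ell$ is odd and $L/\Q_\ell$ is unramified. So $\Phi(P)=\Phi(c)$, which is impossible since $P$ is not a cusp.

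Now let $\ell\mid N$. We claim that $B$ is a power of $2$. If $N=100$ and $5\mid B$, Lemma~\ref{lem:galois}$(ii)$ puts $\sqrt5$ in $\Q_2$ or $\Q_5$. If $N=108$ and $3\mid B$, then $3$ is unbalanced, and the same lemma puts $\sqrt{-3}$ in $\Q_2$ or $\Q_3$. Neither is possible. So $N/2$ divides $A$.

The newforms 50B and 54B have nonzero central values, with $w_{25}=1$ and $w_{27}=1$ respectively. They are therefore admissible, of even level $N/2$. Proposition~\ref{prop:local} gives \eqref{eq:goal}.
\end{proof}

\subsection{Two prime powers and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
Theorem~\ref{thm:general}, Proposition~\ref{prop:list} and the two propositions above leave only $N=169$ and $N=625$. At both levels every rational point of $X_0(N)^*$ is a cusp or a CM point. For $169$ this is the main theorem of \cite{BDMTV}. For $625$ see \cite[Theorems 0.1 and 3.14]{MS} and the summary in \cite[\S1]{BPR}. Since CM $j$-invariants are algebraic integers, the proof is complete.
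\end{proof}

\end{document}
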